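\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The invariant density of states on singular K\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

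\begin{abstract}
Burns, Guillemin and Wang proved that the $G$-invariant density of states of a pre-quantized K\"ahler manifold has an asymptotic expansion when $G$ acts freely on the zero level of the moment map. We prove that a complete expansion exists for every compact group, however singular the quotient. It contains only integer powers of $N$ and no logarithms. Its coefficients are periodic in $N$, with periods governed by the strata of the quotient, and its leading term is Liouville measure. On compact manifolds we also obtain expansions for all isotypic components, uniformly in the highest weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected K\"ahler manifold of complex dimension $d$, and let $\LL$ be a Hermitian holomorphic line bundle which pre-quantizes it. Thus $\omega=\ii\partial\db\varphi$ whenever $e$ is a local holomorphic frame of weight $\varphi=-\log|e|^2$. We take $L^2$ norms with respect to $\mu=\omega^d/d!$. Let a compact Lie group $G$ act on $M$ and $\LL$, preserving these structures, with moment map $\Phi$. Put
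\[
Z=\Phi^{-1}(0),\qquad M_{red}=Z/G,
\]
and suppose that $Z$ is not empty. If $\pi_N^G$ is the orthogonal projection onto the invariant holomorphic sections of $\LL^N$, and $M_f$ is multiplication by $f$, then
\begin{equation}\label{eq:dos}
\mu_N^G(f)=\tr(\pi_N^GM_f\pi_N^G)
\end{equation}
defines a measure on $M$, the \emph{invariant density of states}.

For the trivial group, the asymptotic expansion of this measure is due to Boutet de Monvel and Guillemin \cite{BG}. Burns, Guillemin and Wang \cite[Theorem 5.5]{BGW} obtained an expansion when $G$ is connected and acts \emph{freely} on $Z$. Their tool is the stability function $\psi$, which compares the norm of an invariant section at a point with its norm on $Z$. They allow $M$ to be noncompact, and we keep the framework in which their argument takes place (see \cite[\S 2 and \S 4.3]{BGW}):
\begin{itemize}
\item[(H)] $\Phi$ is proper, the action extends to $G_\CC$, and $e^{N_0\psi}$ is integrable for some $N_0$.
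\end{itemize}
The function $\psi$ is defined in \S\ref{sec:psi}. Condition (H) always holds if $M$ is compact. The purpose of this paper is to drop every assumption on the action along $Z$.

In general $M_{red}$ is a union of finitely many symplectic strata $S$, one of which, $S_0$, is open and dense. We write $\dim S$ for the complex dimension and put $n=\dim S_0$. The stabilizer of a point $x\in Z$ acts on $\LL_x$ by a character of finite order. This order is constant along each stratum, and we denote it by $q_S$. Let $\bar f$ be the average of $f$ over $G$.

\begin{theorem}\label{thm:main}
Let $G$ be any compact Lie group, and assume \textup{(H)}. There are distributions $a_i(\,\cdot\,;N)$, supported on $Z$ and periodic in $N$, such that for all $f\in C_c^\infty(M)$
\begin{equation}\label{eq:main}
\mu_N^G(f)\sim\sum_{i=n}^{-\infty}a_i(f;N)\,N^i,\qquad N\to\infty .
\end{equation}
They have the following properties.

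\textup{(a)} If $q_{S_0}$ divides $N$, then
\[
a_n(f;N)=(2\pi)^{-n}\int_{S_0}\bar f\;\frac{\omega_{red}^n}{n!},
\]
and otherwise $a_n(f;N)=0$.

\textup{(b)} One can write $a_i=\sum_{\dim S\ge i}a_{i,S}$, where $a_{i,S}$ is supported over the closure of $S$ and depends only on $N$ modulo $q_S$.
\end{theorem}

In particular, if the stabilizers of points of $Z$ act trivially on the fibres of $\LL$, the coefficients do not depend on $N$ at all. This includes the case treated in \cite{BGW}. (There the series is indexed from $N^{n-1}$, and the leading coefficient carries an orbit volume. With the definition \eqref{eq:dos}, the case $f=1$ forces the normalization above.) Part (b) is analogous to McMullen's theorem on the periods of Ehrhart coefficients \cite{McM}. The examples in \S\ref{sec:ex} show that the bound $\dim S\ge i$ is attained.

Our second result treats all representations at once. Let $G$ be connected, with maximal torus $T$, weight lattice $\Lambda$ and dominant weights $\Lambda_+$. Let $\pi_{N,\lambda}$ be the projection onto the holomorphic sections of $\LL^N$ of type $V_\lambda$, and put
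\[
\mu_{N,\lambda}(f)=\tr(\pi_{N,\lambda}M_f\pi_{N,\lambda})/\dim V_\lambda .
\]
A \emph{cell} is a subset of a lattice defined by finitely many congruences and affine inequalities with integer coefficients.

\begin{theorem}\label{thm:unif}
Let $M$ be compact and $G$ connected. There is a finite partition of $\ZZ_{\ge1}\times\Lambda_+$ into cells with the following property. For every $f\in C^\infty(M)$ and every cell $\mathcal C$ there are functions $a_{\mathcal C,i}(f;\cdot)\in C_c^\infty(\mathfrak t^*)$ such that, for every $l$,
\[
\mu_{N,\lambda}(f)=\sum_{d-l<i\le d}a_{\mathcal C,i}(f;\lambda/N)\,N^i+O(N^{d-l})
\]
uniformly for $(N,\lambda)\in\mathcal C$.
\end{theorem}

No condition is placed on the distance from $\lambda/N$ to the singular values of $\Phi$ or to the walls of the Weyl chamber.

When $0$ is a regular value, complete expansions are contained in the work of Charles \cite{Ch} for tori, and of Ma and Zhang \cite{MZ} and Paoletti \cite{Pa} for general groups. At a singular value, the closest result known to us is that of Galasso \cite{Ga}. For compact $M$ he expands the equivariant Szeg\H{o} kernel at distance $O(N^{-1/2})$ from a fixed point of $Z$, and counts the sections concentrated near a singular orbit. The integral \eqref{eq:dos} requires control at all distances from the singular strata as well. For circle actions, K\"uster and Ramacher \cite{KR} gave complete expansions of the related Witten integrals, and Delarue, Ioos and Ramacher \cite{DIR} derived a singular Riemann--Roch formula. For general groups acting on cotangent bundles, Ramacher \cite{Ra} found the leading term of such integrals by desingularization. The expansion of Br\"uning and Heintze \cite{BH} for the analogous heat trace allows logarithmic terms. Finally, for $f=1$ and $M$ compact, our traces are multiplicities, which are piecewise quasi-polynomial by the theorem of Meinrenken and Sjamaar \cite{MS}; see also \cite{LPV}. In that case one can use cones in place of our cells. We do not prove this refinement for general $f$.

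The proof uses no resolution of singularities. As in \cite{BGW}, we apply Laplace's method along imaginary orbits, but only in directions transverse to the stabilizer. This transfers the problem to a slice. A version of Moser's argument for traces then makes the metric on the slice standard. The standard slice is a cone over a projective space of smaller dimension, so one can argue by induction. Logarithms could arise only at the vertex of the cone, and the Hilbert--Serre theorem excludes them.

In \S 2 we discuss the stability function at a singular level, and in \S 3 the behaviour of Toeplitz traces under a change of metric. The reduction to a slice is made in \S 4. Theorem \ref{thm:main} is proved in \S 5 and Theorem \ref{thm:unif} in \S 6. Two examples are given in \S 7.

\section{Singular reduction and the stability function}

\subsection{K\"ahler reduction at a singular level}

The action of $G_\CC$ lifts to $\LL$ \cite{GS}. Our sign conventions are
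\begin{equation}\label{eq:mom}
\frac{d}{d\tau}\Big|_{\tau=0}\log|\exp(\ii\tau\xi)\,\ell|^2=-2\langle\Phi(x),\xi\rangle,
\qquad \grad\langle\Phi,\xi\rangle=J\xi_M,
\end{equation}
for $0\ne\ell\in\LL_x$ and $\xi\in\fg$. Fix an invariant inner product on $\fg$, and let $x_t$ be the trajectory through $x$ of $-\grad\frac12|\Phi|^2$. It exists for all $t\ge0$, because $\Phi$ is proper, and it is tangent to the $G_\CC$-orbit. Let $M_{ss}$ be the set of $x$ for which $\Phi(x_t)\to0$. We use the following facts.

\begin{itemize}
\item[(R1)] $M_{red}$ is compact and connected. Its strata, the connected components of the orbit type pieces, are symplectic manifolds. They are finite in number, and one of them is open and dense \cite{Ki,SL}.
\item[(R2)] Let $G$ be connected. Then $M_{ss}$ is open and $G_\CC$-invariant, and $M_{red}$ is a projective variety. There is an invariant holomorphic map $\pi:M_{ss}\to M_{red}$ with $(\pi_*\cO)^G=\cO$, under which Stein open sets have Stein preimages. Some power of $\LL$ descends to an ample line bundle on $M_{red}$ \cite[\S 2]{Sj}, \cite{HL,HMP}.
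\item[(R3)] If $E$ is an equivariant holomorphic vector bundle, then $(\pi_*\cO(E))^G$ is coherent \cite{Ro}.
\end{itemize}

For the induction we have to allow a twist by a character $\theta$ of $G$ which is trivial on the identity component $G^0$. Let $\cH_N$ be the space of invariant holomorphic $L^2$ sections of $\LL^N\otimes\theta$. For an orthonormal basis $\{s_i\}$ of $\cH_N$, put
\[
\mu_N=\sum_i|s_i|^2\mu .
\]
This is an invariant measure, equal to $\mu_N^G$ when $\theta=1$.

For $x\in Z$ let $\chi_x$ be the character by which $G_x$ acts on $\LL_x$. By \eqref{eq:mom} it is trivial on the identity component of $G_x$. We call $\chi_x^N\theta|_{G_x}$ the \emph{character of $(N,\theta)$ along} the stratum containing $[x]$. Whether two pairs have the same character along a stratum does not depend on the choice of $x$.

\subsection{The stability function}\label{sec:psi}

Define
\[
\psi(x)=-2\int_0^\infty|\Phi(x_t)|^2\,dt\in[-\infty,0].
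\]
By \eqref{eq:mom}, an invariant holomorphic section of $\LL^N\otimes\theta$ satisfies
\begin{equation}\label{eq:flow}
\frac d{dt}|s|^2(x_t)=2N|\Phi(x_t)|^2\,|s|^2(x_t).
\end{equation}
Hence $\psi$ is the stability function of \cite{BGW} when the action on $Z$ is free. The argument for the next lemma goes back to \cite{GS,Sj}.

\begin{lemma}\label{lem:conc}
Let $N\ge\max(N_0,1)$. Every invariant holomorphic section $s$ of $\LL^N\otimes\theta$ over $M_{ss}$ extends to an element of $\cH_N$. If $W$ is a neighborhood of $Z$, there are constants $C,c>0$ such that
\[
\|s\|_{L^2(M\setminus W)}\le Ce^{-cN}\|s\|_{L^2(W)},\qquad \mu_N(M\setminus W)\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
The function $\psi$ is a decreasing limit of continuous functions, so it is upper semicontinuous. It equals $-\infty$ off $M_{ss}$. By \eqref{eq:flow},
\begin{equation}\label{eq:sup}
|s|^2\le e^{N\psi}\max_Z|s|^2 .
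\end{equation}
The extension of $s$ by zero is therefore continuous. It is holomorphic by Rad\'o's theorem, and square integrable by (H).

Choose $\delta>0$ with $\{|\Phi|\le\delta\}\subset W$. A trajectory which starts outside $W$ either remains in $\{|\Phi|\ge\delta/2\}$ or crosses the compact shell $\{\delta/2\le|\Phi|\le\delta\}$. The time needed to cross is bounded below, so $\sup_{M\setminus W}\psi<0$. The mean value inequality on balls of radius $N^{-1/2}$ gives $\max_Z|s|^2\le CN^d\|s\|_{L^2(W)}^2$. Both estimates now follow from \eqref{eq:sup} and (H). For the second, note that $\sum_i|s_i(x)|^2$ is the maximum of $|s(x)|^2$ over unit vectors $s\in\cH_N$.
\end{proof}

Equation \eqref{eq:flow} also shows that if $M$ is compact and $\Phi$ has no zeros, then $\cH_N=0$ for $N\ge1$.

\subsection{Approximation by invariant holomorphic sections}

We recall the H\"ormander--Demailly estimate \cite{De}. Let $X$ be a Stein or compact manifold of dimension $d$ with a K\"ahler form $\omega$. Let $F$ be a line bundle whose metric, possibly singular, has curvature at least $c\,\omega$, where $c>0$. Then every $\db$-closed $F$-valued $(d,1)$-form $v\in L^2$ can be written as $\db w$ with $\|w\|^2\le c^{-1}\|v\|^2$.

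\begin{lemma}\label{lem:approx}
There is an invariant compact neighborhood $W$ of $Z$ such that, for $N$ large, every smooth invariant section $u$ of $\LL^N\otimes\theta$ supported in $W$ satisfies
\[
\dist(u,\cH_N)\le C\|\db u\|+Ce^{-cN}\|u\| .
\]
\end{lemma}

\begin{proof}
If $M$ is compact, this follows from the estimate just quoted by averaging over $G$. In general we apply (R2) and (R3) to $G^0$. Let $\KK$ be the canonical bundle of $M$, and let $x\in Z$. On the preimage of a Stein neighborhood of $\pi(x)$ there is a section of $\KK^{-1}$ which does not vanish at $x$. Since $G^0$-finite sections are dense, we may take it to be a component of an invariant section of $\KK^{-1}\otimes E$, for some finite dimensional representation $E$. Apply Serre's theorem on global generation to the coherent sheaf $(\pi_*\cO(\KK^{-1}\otimes E))^{G^0}$. It shows that, for all large and sufficiently divisible $k$, some holomorphic section of $\KK^{-1}\otimes\LL^k$ over $M_{ss}$ does not vanish at $x$. By compactness, finitely many such sections $\tau_j$, with the same $k$, have no common zero on an invariant compact neighborhood $W\subset M_{ss}$ of $Z$.

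The $\tau_j$ define a semipositive singular metric on $\KK^{-1}\otimes\LL^k$. Hence they define a metric on $\KK^{-1}\otimes\LL^N$ of curvature at least $(N-k)\omega$. Removing the preimage of a hyperplane section of $M_{red}$ from $M_{ss}$ leaves a Stein manifold. On it we solve $\db w=\db u$ with
\[
\int\frac{|w|^2}{\sum|\tau_j|^2}\,\mu\le\int\frac{|\db u|^2}{\sum|\tau_j|^2}\,\mu\le C\|\db u\|^2 .
\]
The holomorphic section $u-w$ is locally square integrable on $M_{ss}$, so it extends across the hypersurface. Its average $s$ over $G$ satisfies $\|u-s\|_{L^2(W)}\le C\|\db u\|$. By Lemma \ref{lem:conc}, $s$ belongs to $\cH_N$ and is exponentially small outside $W$.
\end{proof}

\section{Toeplitz operators and changes of metric}

\subsection{Standard facts}

In this section $Y$ is a compact K\"ahler manifold of dimension $b$, pre-quantized by $\LL$. For $y\in Y$, identify $\LL_y$ isometrically with $\CC$, and let $K_y$ be the holomorphic section of $\LL^N$ such that $s(y)=\langle s,K_y\rangle$ for all holomorphic $s$. Let $T_f$ be the Toeplitz operator with symbol $f$. We need two known results; see \cite{BMS}, \cite{DLM} and \cite[Chapters 4 and 7]{MM}.

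\begin{itemize}
\item[(T1)] $\|K_y\|=O(N^{b/2})$, and the $L^2$ norm of $K_y$ outside a ball of fixed radius about $y$ is $O(N^{-\infty})$, uniformly in $y$. This remains true if the volume form is multiplied by positive functions $r_N$ such that $r_N$ and $1/r_N$ are bounded in $C^\infty$.
\item[(T2)] In operator norm, $T_fT_g\sim\sum_{j\ge0}N^{-j}T_{C_j(f,g)}$, where the $C_j$ are bidifferential operators,
\[
C_0(f,g)=fg,\qquad C_1(f,g)+C_1(g,f)=-\langle df,dg\rangle .
\]
If the metric, $f$ and $g$ vary in a compact smooth family, then the $C_j$ vary smoothly and the remainders are uniform.
\end{itemize}

\begin{lemma}\label{lem:rep}
Let $B'\Subset B''\Subset B$ be open subsets of $Y$, and let $\zeta\in C_c^\infty(B)$ equal $1$ near $\overline{B''}$. For a volume form as in \textup{(T1)}, every holomorphic section $s$ of $\LL^N$ over $B$ satisfies
\[
s(y)=\langle\zeta s,K_y\rangle+O(N^{-\infty})\|s\|_{L^2(B)},
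\]
uniformly for $y\in B'$.
\end{lemma}

\begin{proof}
Choose a smooth $\tau:Y\to[0,1]$ which is $0$ on $B''$ and $1$ on $\supp d\zeta$. For small $\delta>0$, H\"ormander's estimate with the extra weight $e^{-\delta N\tau}$ gives a solution of $\db w=s\,\db\zeta$ with
\[
\int|w|^2e^{-\delta N\tau}\le Ce^{-\delta N}\|s\|^2 .
\]
Thus $\|w\|\le C\|s\|$, and $\|w\|_{L^2(B'')}\le Ce^{-\delta N/2}\|s\|$. Since $w$ is holomorphic on $B''$, the value $w(y)$ is $O(N^{-\infty})\|s\|$. By (T1), so is $\langle w,K_y\rangle$. Now apply the reproducing property to $\zeta s-w$.
\end{proof}

\subsection{Moser's argument for traces}

Let a compact group $H$ act on $(Y,\LL)$. Let $h_0$ and $h_1=e^{-u}h_0$ be invariant metrics on $\LL$ with K\"ahler forms $\omega_0$ and $\omega_1$. Let $r_N\sim\sum_jN^{-j}r^{(j)}$ in $C^\infty(Y)$ be invariant positive functions, with $r^{(0)}>0$. We write $T^0_f$ for the Toeplitz operators defined by $h_0$ and $\omega_0^b/b!$, and $\widetilde T_f$ for those defined by $h_1$ and $r_N\omega_1^b/b!$.

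The next proposition is a trace version of the Egorov theorems for families of quantizations in \cite{Ch2,FU,Io}. Working with traces makes the proof short.

\begin{proposition}\label{prop:moser}
There is an equivariant diffeomorphism $\kappa$ with $\kappa^*\omega_1=\omega_0$, which fixes the critical points of $u$, and there are differential operators $R_0=1,R_1,\dots$, such that
\[
\tr(A\widetilde T_f)=\sum_{j<l}N^{-j}\tr\big(A\,T^0_{R_j\kappa^*f}\big)+O(N^{b-l})
\]
for every $l$. The error is uniform over all isotypic projections $A$ for $H$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ let $T^s_f$ be defined by $h_s=e^{-su}h_0$ and $\omega_s^b/b!$. The operator $A$ is an orthogonal projection for each of our inner products. Hence an error $O(N^{-l})$ in operator norm contributes $O(N^{b-l})$ to the trace.

We have $\widetilde T_f=(T^1_{r_N})^{-1}T^1_{r_Nf}$. By (T2), this is asymptotic to $T^1_{g}$, where $g\sim f+\sum_{j\ge1}N^{-j}g_j$ and the $g_j$ are differential operators applied to $f$. We may therefore assume that $r_N=1$.

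Put $U=Nu-\partial_s\log\omega_s^b$. Differentiating the identity which defines $T^s_f$ gives
\[
\partial_sT^s_f=T^s_UT^s_f-T^s_{Uf}.
\]
The operator $A$ does not depend on $s$, and it commutes with $T_U^s$. Hence $\tr(AT^s_UT^s_f)=\tr(AT^s_fT^s_U)$. For a smooth family $f_s$ we obtain
\begin{align*}
\partial_s\tr(AT^s_{f_s})
&=\tr A\big(T^s_{\dot f_s}+\tfrac12(T^s_UT^s_{f_s}+T^s_{f_s}T^s_U)-T^s_{Uf_s}\big)\\
&\sim\tr\big(AT^s_{\dot f_s+X_sf_s}\big)+\sum_{j\ge1}N^{-j}\tr\big(AT^s_{E_{j,s}f_s}\big),
\end{align*}
by (T2). Here the $E_{j,s}$ are differential operators, and $X_s=-\frac12\grad_su$ is a real vector field.

With $d^cu=-du\circ J$ we have $\dot\omega_s=\frac12dd^cu$ and $\iota_{X_s}\omega_s=-\frac12d^cu$. So the flow $\kappa_s$ of $X_s$ satisfies $\kappa_s^*\omega_s=\omega_0$. Put $\kappa=\kappa_1$. Now solve
\[
\dot f_s+X_sf_s+\sum_{j\ge1}N^{-j}E_{j,s}f_s=0,\qquad f_1=f,
\]
as a formal series in $N^{-1}$. After pulling back by $\kappa_s$, each coefficient is found by integrating, in $s$, differential operators applied to the preceding ones. Thus $f_0=\sum_jN^{-j}R_j\kappa^*f$. Truncating the series and integrating over $0\le s\le1$ proves the claim.
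\end{proof}

\subsection{Beta integrals and lattice sums}

For integers $\alpha\ge1$ and $0\le k\le N$, let $\mathcal B^\alpha_{N,k}F$ be the mean of $F$ for the probability density on $[0,1]$ proportional to $t^{k+\alpha-1}(1-t)^{N-k}$. Write $(x)_l=x(x+1)\cdots(x+l-1)$. Then
\begin{equation}\label{eq:shift}
\mathcal B^\alpha_{N,k}(t^lF)=\frac{(k+\alpha)_l}{(N+\alpha+1)_l}\,\mathcal B^{\alpha+l}_{N,k}F .
\end{equation}

\begin{lemma}\label{lem:beta}
There are differential operators $D^\alpha_0=1,D^\alpha_1,\dots$ such that, for $F\in C^\infty([0,1])$,
\[
\mathcal B^\alpha_{N,k}F\sim\sum_{j\ge0}N^{-j}(D^\alpha_jF)(k/N)
\]
uniformly in $k$. If $F$ depends smoothly on parameters, this holds with all derivatives in the parameters.
\end{lemma}

\begin{proof}
Write $\mathcal B=\mathcal B^\alpha_{N,k}$ and $t_0=\mathcal B(t)=k/N+O(1/N)$. Integration by parts gives
\[
(N+\alpha+1)\,\mathcal B\big((t-t_0)^{2l}\big)=(2l-1)\,\mathcal B\big(t(1-t)(t-t_0)^{2l-2}\big).
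\]
Hence $\mathcal B(|t-k/N|^l)=O(N^{-l/2})$. By \eqref{eq:shift}, each moment $\mathcal B((t-k/N)^l)$ is a polynomial in $k/N$ whose coefficients are smooth in $1/N$. Now apply Taylor's formula to $F$ at $k/N$.
\end{proof}

We shall also use the Euler--Maclaurin formula. If $g$ is smooth, $k_1\le k_2$ are $O(N)$, and $k_1\equiv k_2$ modulo $q$, then
\begin{equation}\label{eq:EM}
\sum_{\substack{k_1\le k\le k_2\\k\equiv k_1\ (q)}}g\Big(\frac kN\Big)\sim\frac Nq\int_{k_1/N}^{k_2/N}g
+\sum_{j\ge0}N^{-j}\Big(\beta_jg^{(j)}\Big(\frac{k_1}N\Big)+\beta'_jg^{(j)}\Big(\frac{k_2}N\Big)\Big)
\end{equation}
uniformly, with constants $\beta_j,\beta_j'$ depending only on $q$.

In particular, let $g\in C_c^\infty([0,1))$, let $p\ge0$ be an integer, and let $c(k)$ be periodic with mean $\bar c$. Apply \eqref{eq:EM} to $t^pg(t)$ on each residue class. We find that $\sum_{k\ge0}c(k)k^pg(k/N)$ has a complete expansion in integer powers of $N$ with constant coefficients, and that
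\begin{equation}\label{eq:EM2}
\sum_{k\ge0}c(k)k^pg(k/N)=\bar c\,N^{p+1}\int_0^1t^pg(t)\,dt+O(1).
\end{equation}

\section{Reduction to a slice}

\subsection{The normal form}\label{sec:nf}

Fix $x\in Z$, and put $H=G_x$ and $\chi=\chi_x$. Let $V\subset T_xM$ be the orthogonal complement of $\fg_\CC\cdot x$, and let $b=\dim_\CC V$. We regard $V$ as an affine chart in $Y=\PP(V\oplus\CC)$, and give $\cO(1)$ the Fubini--Study weight $\log(1+|v|^2)$. The zero level in $V$ of the moment map of $H$ is the cone
\[
Z_V=\{v:\langle\xi v,v\rangle=0\ \text{for all }\xi\in\fh\}.
\]
For a character $\vartheta$ of $H/H^0$, let $\mu_N^{V,\vartheta}$ be the invariant density of states of $\cO(N)\otimes\vartheta$ on $Y$. The invariant sections are the polynomials $p$ of degree at most $N$ such that
\begin{equation}\label{eq:equiv}
p(hv)=\vartheta(h)p(v),\qquad h\in H .
\end{equation}

Part (a) of the next theorem is a form of the local model of Sjamaar and Lerman \cite{SL}. Part (b) is its quantum counterpart.

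\begin{theorem}\label{thm:nf}
There are a ball $\Omega\subset V$ about $0$, an $H$-equivariant embedding $\iota:\Omega\to M$ with $\iota(0)=x$, and an invariant neighborhood $U'$ of $x$ with the following properties.

\textup{(a)} The map $\iota$ induces a homeomorphism of $(Z_V\cap\Omega)/H$ onto a neighborhood of $[x]$ in $M_{red}$, which is symplectic on each stratum. One has $G_{\iota(v)}=H_v$, and this group acts on $\LL_{\iota(v)}$ by $\chi$.

\textup{(b)} For invariant $f\in C_c^\infty(U')$ there are functions $f_0=\iota^*f,f_1,\dots$ in $C_c^\infty(\Omega)$, supported in $\iota^{-1}(\supp f)$, such that for every $l$
\[
\mu_N(f)=\sum_{j<l}N^{-j}\mu_N^{V,\vartheta}(f_j)+O(N^{b-l}),\qquad\vartheta=\chi^N\theta|_H .
\]
The $f_j$ depend linearly and continuously on $f$, and are independent of $N$ and $\theta$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A partial stability function}\label{sec:partial}

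Linearizing the action of $H$ at $x$ gives an $H$-equivariant holomorphic embedding $\sigma$ of a ball $B\subset V$ into $M$, tangent to the identity. By averaging we obtain a holomorphic frame $e$ of $\sigma^*\LL$ with $h\cdot e(v)=\chi(h)e(hv)$. After multiplying $e$ by the exponential of an invariant holomorphic polynomial, we may assume that $-\log|e|^2=|v|^2+O(|v|^3)$. Here the norm on $V$ is normalized by this formula.

Let $\fm$ be the orthogonal complement of $\fh$ in $\fg$, let $m=\dim\fm$, and let $B_\fm\subset\fm$ be a small ball. The orbit $G\cdot x$ is isotropic. Hence, for small balls,
\[
G\times_H(B_\fm\times B)\to M,\qquad[g,\eta,v]\mapsto g\exp(\ii\eta)\sigma(v),
\]
is a diffeomorphism onto a neighborhood $U$ of the orbit. We take $U$ inside the set $W$ of Lemma \ref{lem:approx}.

Let $p$ be holomorphic on $B$ and satisfy \eqref{eq:equiv} with $\vartheta=\chi^N\theta|_H$. Define an invariant section $s$ of $\LL^N\otimes\theta$ over $U$ by
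\begin{equation}\label{eq:ext}
s(\gamma\sigma(v))=\gamma\cdot\big(p(v)e(v)^N\big),\qquad\gamma=g\exp(\ii\eta).
\end{equation}
This section is holomorphic. Indeed, the right side is holomorphic on $G_\CC\times B$, and it is invariant under $(\gamma,v)\mapsto(\gamma h^{-1},hv)$ for $h\in H$. It is therefore constant along the complexified orbits, which are locally the fibres of the submersion $(\gamma,v)\mapsto\gamma\sigma(v)$. Conversely, every $s\in\cH_N$ is $G_\CC$-invariant, and so has the form \eqref{eq:ext} on $U$.

Put $\hat\varphi(\gamma,v)=-\log|\gamma\cdot e(v)|^2$ and $\varphi(\eta,v)=\hat\varphi(\exp\ii\eta,v)$. Then $|s|^2=|p(v)|^2e^{-N\varphi(\eta,v)}$. By \eqref{eq:mom}, and because $V\perp\fg_\CC\cdot x$,
\[
\varphi(\eta,v)=|\eta_M(x)|^2+|v|^2+O\big((|\eta|+|v|)^3\big).
\]
Shrink first $B_\fm$ and then $B$. We may then assume that $\varphi(\cdot,v)$ has positive definite Hessian on $\overline{B_\fm}$, and has its minimum at a point $\eta(v)\in\frac14B_\fm$ which depends smoothly on $v$. Set
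\[
\varphi_V(v)=\varphi(\eta(v),v)=|v|^2+O(|v|^3),\qquad\tilde\sigma(v)=\exp(\ii\eta(v))\sigma(v).
\]
The function $\varphi_V-\varphi$ plays the role of a stability function for the directions in $\fm$.

Integration over the $G$-orbits turns $\mu$ into a smooth positive density $\mathcal J\,d\eta\,dv$. For invariant $f$, define $\rho_N$ and $f^{[N]}$ on $B$ by
\begin{align*}
\rho_N&=N^{m/2}\int_{B_\fm}e^{N(\varphi_V-\varphi)}\mathcal J\,d\eta,\\
f^{[N]}\rho_N&=N^{m/2}\int_{B_\fm}f\,e^{N(\varphi_V-\varphi)}\mathcal J\,d\eta .
\end{align*}
By Laplace's method with parameters, $\rho_N$ and $f^{[N]}$ have expansions in powers of $N^{-1}$ in $C^\infty(B)$. The leading term of $\rho_N$ is positive, and that of $f^{[N]}$ is $\tilde\sigma^*f$. All the coefficients of $f^{[N]}$ are supported in $\tilde\sigma^{-1}(\supp f)$. By construction,
\begin{equation}\label{eq:norm}
N^{m/2}\int_Uf|s|^2\mu=\int_Bf^{[N]}|p|^2e^{-N\varphi_V}\rho_N\,dv .
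\end{equation}

Next we transplant these data to $Y$. The difference $\varphi_V-\log(1+|v|^2)$ is $O(|v|^3)$. Multiplying it by a radial cutoff at a small scale $\epsilon$ gives a function $u$ whose $C^2$ norm is $O(\epsilon)$. Thus the weight $\log(1+|v|^2)+u$ defines an invariant metric $h_1$ of positive curvature on $\cO(1)$. After shrinking $B$, this weight equals $\varphi_V$ on $B$. We may also extend $\rho_N\,dv$ from $B$ to an invariant volume form on $Y$ of the kind allowed in Proposition \ref{prop:moser}. Let $\widetilde T$ denote the resulting Toeplitz operators, and $A$ the projection onto the polynomials satisfying \eqref{eq:equiv}.

\subsection{Comparison of the two densities}\label{sec:comp}

Fix concentric balls $B'\Subset B''\Subset B$. Choose radial cutoffs $\zeta\in C_c^\infty(B)$, equal to $1$ near $\overline{B''}$, and $\zeta_1\in C_c^\infty(B_\fm)$, equal to $1$ on $\frac12B_\fm$.

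For $v\in B'$, let $k_v\in\cH_N$ represent the functional $s\mapsto p(v)e^{-N\varphi_V(v)/2}$. On $Y$, the same functional is represented on the range of $A$ by $AK_v$. Let $u_v$ be $\zeta\zeta_1$ times the section \eqref{eq:ext} with $p=AK_v$.

The section $AK_v$ is an average of unimodular multiples of the $K_{hv}$. By (T1), it is $O(N^{-\infty})$ in $L^2$ outside $B''$. Moreover $\varphi-\varphi_V\ge c>0$ for $\eta\notin\frac12B_\fm$. Hence \eqref{eq:norm} gives
\[
\|\db u_v\|=O(N^{-\infty}),\qquad N^{m/2}\|u_v\|^2=\|AK_v\|^2+O(N^{-\infty}).
\]
For $s\in\cH_N$ it gives, together with Lemma \ref{lem:rep},
\[
N^{m/2}\langle s,u_v\rangle=\langle\zeta p,K_v\rangle+O(N^{-\infty})\|s\|=\langle s,k_v\rangle+O(N^{-\infty})\|s\| .
\]
By Lemma \ref{lem:approx}, $u_v$ is within $O(N^{-\infty})$ of $\cH_N$. Therefore $k_v=N^{m/2}u_v+O(N^{-\infty})$, and
\[
\|k_v\|^2=N^{m/2}\|AK_v\|^2+O(N^{-\infty})
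\]
uniformly for $v\in B'$. Let $f$ be invariant and compactly supported in the part of $U$ where $v\in B'$. Summing \eqref{eq:norm} over an orthonormal basis of $\cH_N$, we obtain
\[
\mu_N(f)=N^{-m/2}\int_Bf^{[N]}\|k_v\|^2\rho_N\,dv=\tr\big(A\widetilde T_{f^{[N]}}\big)+O(N^{-\infty}).
\]

Now apply Proposition \ref{prop:moser}, with $h_0$ the Fubini--Study metric. The map $\kappa$ fixes $0$ and is the identity near infinity. Put $\iota=\tilde\sigma\circ\kappa$, choose a ball $\Omega\subset\kappa^{-1}(B')$, and take $U'$ small enough. This proves part (b) of Theorem \ref{thm:nf}.

\subsection{The reduced spaces}

Let $\Phi_1$ be the moment map of $h_1$, so that $\langle\Phi_1,\xi\rangle=\frac12d\varphi_V(J\xi_V)$ on $B$. The pull-back $\kappa^*\Phi_1$ is a moment map for the Fubini--Study form and vanishes at $0$. Thus $\kappa$ carries $Z_V$ onto $\Phi_1^{-1}(0)\cap V$, and it remains to study $\tilde\sigma$.

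By \eqref{eq:mom}, $\gamma\sigma(v)\in Z$ if and only if $\gamma$ is a critical point of $\hat\varphi(\cdot,v)$. At $\gamma=\exp\ii\eta$, with $\eta$ small, the tangent space of $G_\CC$ is spanned by three kinds of variations: left multiplication by $G$, variation of $\eta$ in $\fm$, and right multiplication by $\exp\ii\fh$. The first kind preserves $\hat\varphi$. The derivatives of the second kind vanish exactly when $\eta=\eta(v)$. For the third kind, if $\xi\in\fh$ is small, then
\[
\hat\varphi(\gamma\exp\ii\xi,v)=\hat\varphi(\gamma,\exp(\ii\xi)v).
\]
At $\eta=\eta(v)$ the $v$-differential of $\hat\varphi$ is $d\varphi_V$, so these derivatives vanish exactly when $\Phi_1(v)=0$. It follows that
\[
Z\cap U=G\cdot\tilde\sigma\big(\Phi_1^{-1}(0)\cap B\big).
\]

At the points $(\exp\ii\eta(v),v)$ with $\Phi_1(v)=0$, we have just seen that $d\hat\varphi$ is the pull-back of $d\varphi_V$ under the projection $G_\CC\times B\to B$. Hence the same is true of $d^c\hat\varphi$ and $d^c\varphi_V$. The pull-back of $\omega$ to $G_\CC\times B$ is $\frac12dd^c\hat\varphi$. Restricting to an orbit type submanifold of $\Phi_1^{-1}(0)$ and applying $d$, we get $\tilde\sigma^*\omega=\frac12dd^c\varphi_V$ there.

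The assertions about stabilizers follow from the description of $U$ and the equivariance of $\eta(v)$, $e$ and $\kappa$. This completes the proof of Theorem \ref{thm:nf}.\qed

\section{Asymptotics of the invariant density of states}

We prove Theorem \ref{thm:main} in the following twisted form, by induction on $d$ and for all compact groups at once.

\begin{theorem}\label{thm:tw}
The measure $\mu_N$ has an expansion of the form \eqref{eq:main}. The leading coefficient is the Liouville integral of Theorem \ref{thm:main}\textup{(a)} if the character of $(N,\theta)$ along $S_0$ is trivial, and is zero otherwise. Moreover $a_i=\sum_{\dim S\ge i}a_{i,S}$, where $a_{i,S}$ is a distribution supported over $\overline S$ which depends on $(N,\theta)$ only through its character along $S$.
\end{theorem}

Since $\mu_N$ is invariant, we may replace $f$ by $\bar f$. By Lemma \ref{lem:conc} and an invariant partition of unity, we may assume that $f$ is supported in one of the sets $U'$ of Theorem \ref{thm:nf}. The character $\vartheta$ takes only finitely many values. We therefore fix it, and study $\mu^V_N=\mu_N^{V,\vartheta}$ as $N\to\infty$ through all integers. If $V=0$, then $\mu_N^V(f)$ is $f(0)$ for $\vartheta=1$ and is $0$ otherwise. This settles the case $d=0$, and from now on we assume $b\ge1$.

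\subsection{The slice as a cone}

Write $v=\sqrt{t/(1-t)}\,w$, with $0\le t<1$ and $|w|=1$. For $f\in C_c^\infty(V)$, let $F(t,[w])$ be the average of $f$ over the circle through $v$. By Whitney's theorem on even functions, $F\in C_c^\infty([0,1)\times\PP(V))$. The Taylor expansion of $F$ at $t=0$ is $\sum_lt^lP_l$, where $P_l$ is a polynomial of bidegree $(l,l)$ in $(w,\bar w)$ determined by the jet of $f$ at $0$.

Let $\nu_k$ be the invariant density of states of $\cO(k)\otimes\vartheta$ on $\PP(V)$. A homogeneous polynomial $p$ of degree $k$, viewed as a section of $\cO(N)$, has squared pointwise norm $t^k(1-t)^{N-k}|p(w)|^2$. The volume form of $Y$ is a constant multiple of $t^{b-1}dt\,dw$, and polynomials of different degrees are orthogonal. Hence
\begin{equation}\label{eq:cone}
\mu_N^V(f)=I_N(F):=\sum_{k=0}^N\nu_k\big(\mathcal B^b_{N,k}F\big).
\end{equation}
By \eqref{eq:shift}, for any smooth $F$,
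\begin{equation}\label{eq:cone2}
I_N(t^lF)=\frac1{(N+b+1)_l}\sum_{k=0}^N(k+b)_l\,\nu_k\big(\mathcal B^{b+l}_{N,k}F\big).
\end{equation}

If $Z_V=\{0\}$, then $n=0$, and $\nu_k=0$ for $k\ge1$ by the remark after Lemma \ref{lem:conc}. Lemma \ref{lem:beta} then gives an expansion supported at $0$. Its leading term is $f(0)$ if $\vartheta=1$, and it vanishes identically otherwise. This is the assertion to be proved.

Suppose from now on that $Z_V\ne\{0\}$. Then $Z_V/H$, with its vertex removed, is the union of the cones over the strata $S'$ of the reduction of $\PP(V)$. The cone over $S'$ has complex dimension $\dim S'+1$, so the reduction of $\PP(V)$ has dimension $n-1$. Since $\dim\PP(V)<d$, the induction hypothesis gives
\begin{equation}\label{eq:ind}
\nu_k\sim\sum_{p\le n-1}c_p(k)k^p,\qquad c_p=\sum_{\dim S'\ge p}c_{p,S'} .
\end{equation}
The coefficients are distributions on $\PP(V)$, periodic in $k$. By the Banach--Steinhaus theorem, the remainders are uniform on bounded subsets of $C^\infty(\PP(V))$.

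\subsection{Polynomial symbols}

A term of order $k^{-1}$ in the summand of \eqref{eq:cone2} could produce a logarithm. The next lemma shows that the Taylor coefficients of $F$ give rise to no such term.

\begin{lemma}\label{lem:quasi}
If $P$ has bidegree $(l,l)$, then $Q(k)=(k+b)_l\,\nu_k(P)$ agrees, for large $k$, with a polynomial in $k$ with periodic coefficients.
\end{lemma}

\begin{proof}
Let $\{p_{k,i}\}$ be a basis of the homogeneous polynomials of degree $k$ satisfying \eqref{eq:equiv}, orthonormal for the measure $\pi^{-b}e^{-|z|^2}dz$. Polar coordinates show that
\[
Q(k)=\sum_i\int_VP(z,\bar z)\,|p_{k,i}(z)|^2\,\pi^{-b}e^{-|z|^2}dz .
\]
The reproducing kernel of Fock space is $e^{\langle z,z'\rangle}$. Hence
\[
\sum_{k,i}y^k|p_{k,i}(z)|^2=\int_H\vartheta(h)^{-1}e^{y\langle hz,z\rangle}dh ,
\]
where $dh$ is normalized Haar measure. Let $|y|<1$. The Gaussian integral of $P$ against $\pi^{-b}e^{-\langle(1-yh)z,z\rangle}$ is $\det(1-yh)^{-1}$ times a polynomial of degree $l$ in the entries of $(1-yh)^{-1}$. Therefore
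\[
\sum_kQ(k)y^k=\int_H\frac{R(y,h)}{\det(1-yh)^{l+1}}\,dh,
\]
where $R$ is a polynomial in $y$ whose coefficients are matrix coefficients of finite dimensional representations of $H$.

The denominator is a class function. So we may average $R$ under conjugation, and assume that its coefficients are finite linear combinations of characters. For the character of a representation $E$, Molien's formula gives
\[
\int_H\frac{\tr_E(h)}{\det(1-yh)^{l+1}}\,dh=\sum_ky^k\dim\big(E\otimes\operatorname{Sym}^k(V^{\oplus(l+1)})\big)^H .
\]
This is the Hilbert series of a finitely generated module over the finitely generated algebra $\operatorname{Sym}(V^{\oplus(l+1)})^H$. By the Hilbert--Serre theorem it is a rational function whose poles are roots of unity. The lemma follows.
\end{proof}

\subsection{Existence of the expansion}

Fix $r\ge0$. By \eqref{eq:ind},
\[
(k+b)_r\,\nu_k=\sum_{p=0}^{n-1+r}c^r_p(k)k^p+O\big((1+k)^{-1}\big),
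\]
where each $c^r_p$ is a linear combination, with constant coefficients, of the $c_{p'}$, and $c_p^0=c_p$. Insert this and Lemma \ref{lem:beta} into \eqref{eq:cone2}. The remainders sum to $O(\log N)$, and \eqref{eq:EM2} applies to the other terms. For any $F\in C_c^\infty([0,1)\times\PP(V))$ we obtain
\begin{multline}\label{eq:rec}
(N+b+1)_r\,I_N(t^rF)\\
=\sum_{0\le j\le p\le n-1+r}N^{p+1-j}\int_0^1t^p\,\bar c^{\,r}_p\big(D^{b+r}_jF(t,\cdot)\big)\,dt+O(\log N),
\end{multline}
where the bar denotes the mean over $k$.

Now let $F$ come from $f$. Choose $\zeta\in C_c^\infty([0,1))$ equal to $1$ near $0$, and write
\begin{equation}\label{eq:taylor}
F=\sum_{l<r}t^l\zeta(t)P_l+t^rF_r .
\end{equation}
By \eqref{eq:cone2},
\[
I_N(t^l\zeta P_l)=\frac1{(N+b+1)_l}\sum_{k=0}^NQ_l(k)\,\mathcal B^{b+l}_{N,k}\zeta ,
\]
with $Q_l$ as in Lemma \ref{lem:quasi}. By Lemma \ref{lem:beta} and \eqref{eq:EM}, this has a complete expansion in integer powers of $N$. The finitely many $k$ at which $Q_l$ differs from its quasi-polynomial are covered by Lemma \ref{lem:beta} alone. By \eqref{eq:rec}, the last term of \eqref{eq:taylor} contributes an expansion in integer powers with error $O(N^{-r}\log N)$. Since $r$ is arbitrary,
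\[
\mu_N^{V,\vartheta}(f)\sim\sum_ib_i(f;\vartheta)N^i ,
\]
where the $b_i$ are distributions independent of $N$. The case $r=0$ of \eqref{eq:rec} shows that $b_i=0$ for $i>n$. Theorem \ref{thm:nf} now gives \eqref{eq:main}, with
\begin{equation}\label{eq:coef}
a_i(f;N)=\sum_{j\ge0}b_{i+j}(f_j;\chi^N\theta|_H).
\end{equation}

\subsection{The contributions of the strata}

Let $0\ne v\in Z_V$ lie over the stratum $S'$. The stabilizer $H_{[v]}$ acts on $\CC v$ by a character $\varpi$ of finite order, whose kernel is $H_v$. The character of $(k,\vartheta)$ along $S'$ is $\varpi^{-k}\vartheta$.

Suppose that two choices of $\vartheta$ agree on $H_v$. On $H_{[v]}$ their ratio is then a power of $\varpi$, so the corresponding sequences $c_{p,S'}(k)$ differ by a translation in $k$. Consequently the mean $\bar c_{p,S'}$ depends only on $\vartheta|_{H_v}$.

The part of the punctured cone over $S'$ which lies in $\Omega/H$ is connected and has constant orbit type. Hence $\iota$ maps it into a single stratum $S$ of $M_{red}$, with $\dim S\ge\dim S'+1$. By Theorem \ref{thm:nf}(a), $\vartheta|_{H_v}$ is the character of $(N,\theta)$ along $S$.

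For $i\ge1$, read off $b_i$ from \eqref{eq:rec} with $r=0$, and split each $\bar c_p$ according to \eqref{eq:ind}. A term containing $\bar c_{p,S'}$ is supported on the closed cone over $S'$. We assign it to $S$, noting that $\dim S\ge p+1\ge i$.

For $i\le0$ there is no condition on dimensions, and we use \eqref{eq:taylor} with $r$ large. The terms containing the $P_l$ are supported at $0$ and depend only on $\vartheta$. We assign them to the stratum through $[x]$. The terms containing $F_r$ are split as before. If $f$ vanishes near the closed cone over $S'$, then all the $P_l$ vanish, and $F_r$ vanishes near that cone too. So these terms also have the required support.

Since $\supp f_j\subset\iota^{-1}(\supp f)$, formula \eqref{eq:coef} gives the asserted decomposition of $a_i$.

\subsection{The leading coefficient}

By \eqref{eq:rec},
\[
b_n(f;\vartheta)=\int_0^1t^{n-1}\,\bar c_{n-1}\big(F(t,\cdot)\big)\,dt .
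\]
Choose $v\in Z_V\cap\Omega$ so that $\iota(v)$ lies over $S_0$ and $[v]$ lies over the open stratum $S_0'$ of the reduction of $\PP(V)$. This is possible because both conditions are open and dense. Let $q$ be the order of $\varpi$.

By induction, $c_{n-1}(k)$ is the Liouville measure of $\omega'/2\pi$ on $S_0'$ if $\varpi^{-k}\vartheta=1$, and is zero otherwise. Here $\omega'$ is the Fubini--Study form of $\PP(V)$. If $\vartheta$ is nontrivial on $H_v$, the first case never occurs, and $b_n=0$. Otherwise it occurs for exactly one class of $k$ modulo $q$. For $H$-invariant $f$ we then get
\begin{equation}\label{eq:lead}
b_n(f;\vartheta)=\frac1q\int_0^1\!\!\int_{S_0'}F\;\frac{(\omega'/2\pi)^{n-1}}{(n-1)!}\;t^{n-1}dt .
\end{equation}

The Fubini--Study form of $Y$ is $2\pi\,d(t\alpha)$, where $\alpha$ is the connection form of period one on the unit sphere, with $d\alpha=\omega'/2\pi$. The circle acts on the cone over $S_0'$ with stabilizer of order $q$, so $\alpha$ has integral $1/q$ over its orbits. This cone has full measure in the open stratum of $Z_V/H$. Therefore \eqref{eq:lead} is $(2\pi)^{-n}$ times the Liouville integral of $f$ over $Z_V/H$.

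Since $f_0=\iota^*f$, Theorem \ref{thm:nf}(a) and \eqref{eq:coef} complete the proof of Theorem \ref{thm:tw}, and with it that of Theorem \ref{thm:main}.\qed

\subsection{A Szeg\H{o} limit theorem}

\begin{corollary}
Let $M$ be compact, and put $T_f^G=\pi_N^GM_f\pi_N^G$. For $f_1,\dots,f_l\in C^\infty(M)$, the trace of $T^G_{f_1}\cdots T^G_{f_l}$ has an expansion of the form \eqref{eq:main}, with leading coefficient $a_n(\bar f_1\cdots\bar f_l;N)$. For real $f$, as $N\to\infty$ through multiples of $q_{S_0}$, the normalized eigenvalue distribution of $T_f^G$ converges to the push-forward by $\bar f$ of normalized Liouville measure on $S_0$.
\end{corollary}

\begin{proof}
We have $T_f^G=\pi_N^GT_{\bar f}$, and $\pi_N^G$ commutes with $T_{\bar f}$. Apply (T2) and Theorem \ref{thm:main}. The last assertion follows by the method of moments.
\end{proof}

\section{Toric charts and arbitrary weights}

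In this section $M$ is compact and $G$ is connected. On a toric variety, densities of states can be computed by Euler--Maclaurin summation, as in \cite{BGU} and \cite[\S 8]{BGW}. Proposition \ref{prop:moser} allows us to reduce Theorem \ref{thm:unif} to such a computation.

\subsection{Sums over cells}

Consider a function $g(N,y)$ on $\ZZ_{\ge1}\times\ZZ^k$ which vanishes for $|y|>CN$. Call it \emph{admissible of order $i_0$} if there is a finite partition into cells on each of which it has a uniform expansion $\sum_{i\le i_0}N^iF_i(y/N)$, with $F_i\in C_c^\infty(\RR^k)$. Boolean combinations of cells are finite disjoint unions of cells. Hence admissibility is preserved by sums and by multiplication by the indicator function of a cell. By Taylor's formula it is also preserved by translations of $y$.

\begin{lemma}\label{lem:sum}
If $g(N,y',y_k)$ is admissible of order $i_0$, then $\sum_{y_k}g$ is admissible of order $i_0+1$. The new partition depends only on the old one and on $C$.
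\end{lemma}

\begin{proof}
We use the elimination step of Presburger arithmetic. It suffices to treat one cell, on which we may assume that $|y_k|\le CN$. Fix the residues of $N$, $y'$ and $y_k$ modulo a sufficiently divisible integer $q$. Each inequality involving $y_k$ can then be written as $y_k\ge k_1(N,y')$ or $y_k\le k_2(N,y')$. Here $k_1$ and $k_2$ are rational affine functions which, on the given residue class of $(N,y')$, take values in the residue class of $y_k$. The reason is that rounding to that class amounts to adding a constant.

Subdivide the set of $(N,y')$ according to which lower bound is greatest, which upper bound is least, and whether these two are in the right order. On each resulting cell the sum is either empty or given termwise by \eqref{eq:EM}. Finally, $k_1/N$ and $k_2/N$ are affine functions of $y'/N$ and $1/N$, so we can expand in $1/N$ by Taylor's formula.
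\end{proof}

\subsection{Toric charts}

\begin{lemma}\label{lem:toric}
Each $x\in M$ has a $T$-invariant neighborhood which is isomorphic, together with its Hermitian line bundle and $T$-action, to an open subset of $Y=(\CC\PP^1)^d$. The line bundle on $Y$ is $\cO(r,\dots,r)$ for some $r$, with a $T$-invariant metric of positive curvature, and $T$ acts by characters on the affine coordinates and on the standard frame.
\end{lemma}

\begin{proof}
Let $H=T_x$, acting on $\LL_x$ by $\chi$. Choose $V$, $\sigma$ and $e$ as in \S\S\ref{sec:nf}--\ref{sec:partial}, for the group $T$; their construction does not require $\Phi(x)=0$. Extend $\chi$ to a character of $T$, and the representation of $H$ on $V$ to a diagonal representation $\varrho$ of $T$. For $\gamma\in T_\CC$ near $T$ and $v$ small, the expressions
\[
\gamma\,\sigma(\varrho(\gamma)^{-1}v),\qquad\chi(\gamma)^{-1}\,\gamma\cdot e(\varrho(\gamma)^{-1}v)
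\]
are holomorphic and are unchanged when $\gamma$ is multiplied by an element of $H$. So they descend to a neighborhood of $(T/H)\times\{0\}$ in $(T/H)_\CC\times V$.

The orbit $T\cdot x$ is isotropic, hence totally real. The first expression therefore defines coordinates $z=(z',z'')\in(\CC^*)^a\times\CC^{d-a}$ near
\[
\Sigma=T\cdot x=\{|z_1|=\dots=|z_a|=1,\ z''=0\}.
\]
The second defines a frame. The torus acts by characters on both. The weight $\varphi$ of the frame is invariant, and its restriction to $V$ vanishes to second order at $x$. Thus, for some real numbers $\xi_i$,
\[
\varphi=\sum_{i\le a}\xi_i\log|z_i|^2+O\big(\dist(z,\Sigma)^2\big).
\]
Multiplying the frame by a monomial in $z'$ changes the $\xi_i$ by integers and leaves the remainder unchanged. Given a large integer $r$, we may thus assume that $r/2\le\xi_i<r/2+1$.

Put $c_i=\xi_i/(r-\xi_i)$ for $i\le a$, and $c_i=1$ for $i>a$. The Fubini--Study weight
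\[
\varphi_0=r\sum_{i=1}^d\log(1+c_i|z_i|^2)-r\sum_{i\le a}\log(1+c_i)
\]
agrees with $\varphi$ to first order on $\Sigma$. On a fixed tube about $\Sigma$, it exceeds $\sum\xi_i\log|z_i|^2$ by at least $c\,r\dist(z,\Sigma)^2$, with $c>0$ independent of $r$. For $r$ large, it follows that $\varphi_0-\varphi\ge\dist(z,\Sigma)^2$ on the tube.

For small $\delta>0$, a regularized maximum of $\varphi$ and $\varphi_0-\delta$ is invariant and strictly plurisubharmonic. It equals $\varphi$ near $\Sigma$, and $\varphi_0-\delta$ near the boundary of the tube. Extend it by $\varphi_0-\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}

For $\nu\in\Lambda$ let $A_\nu$ be the projection onto the weight space of weight $\nu$, and put $g_f(N,\nu)=\tr(A_\nu T_f)$. We claim that $g_f$ is admissible of order $d$, with a partition independent of $f$. Using a fixed partition of unity, we may assume that $f$ is $T$-invariant and compactly supported in one of the neighborhoods of Lemma \ref{lem:toric}.

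First, $g_f$ changes by $O(N^{-\infty})$, uniformly in $\nu$, when $M$ is replaced by $Y$. To see this, repeat the argument of \S\ref{sec:comp}, with $m=0$. For $y\in\supp f$, multiply the section $A_\nu K_y$ on $Y$ by an invariant cutoff, and transfer it to $M$. By (T1) and H\"ormander's estimate, the result is within $O(N^{-\infty})$ of a holomorphic section of weight $\nu$. By Lemma \ref{lem:rep}, it represents evaluation at $y$ on such sections up to $O(N^{-\infty})$. So the two densities of states agree at $y$ to that order. All the estimates are uniform in $\nu$, because $A_\nu$ is an average of unimodular multiples of elements of $T$.

Next, Proposition \ref{prop:moser} replaces the metric on $Y$ by the one with weight $\varphi_0$, again uniformly in $\nu$. For this metric the monomials $z^k$, $0\le k_i\le rN$, form an orthogonal basis. Each is a weight vector, whose weight $\nu(N,k)$ is a linear function of $(N,k)$.

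Put $t_i=c_i|z_i|^2/(1+c_i|z_i|^2)$. The average of a smooth symbol over $(S^1)^d$ is a smooth function $F(t)$ on $[0,1]^d$, by Whitney's theorem. The diagonal entry of the Toeplitz operator at $z^k$ is
\[
\big(\mathcal B^1_{rN,k_1}\otimes\dots\otimes\mathcal B^1_{rN,k_d}\big)F .
\]
By Lemma \ref{lem:beta}, this is an admissible function of $(N,k)$ of order $0$. Multiply it by the indicator function of the cell $\nu=\nu(N,k)$, and apply Lemma \ref{lem:sum} to each of the variables $k_1,\dots,k_d$. This proves the claim.

Finally, $\mu_{N,\lambda}(f)=\mu_{N,\lambda}(\bar f)$, and $T_{\bar f}$ commutes with $G$. Let $\rho$ be half the sum of the positive roots. Weyl's character formula gives
\[
\mu_{N,\lambda}(f)=\sum_w\det(w)\,g_{\bar f}(N,\lambda+\rho-w\rho),\qquad\lambda\in\Lambda_+,
\]
the sum being over the Weyl group. The right side is admissible of order $d$.\qed

\section{Examples}\label{sec:ex}

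\subsection{A circle action}

Let $S^1$ act on $\CC\PP^2$ with weights $(0,1,-1)$, and let $\LL=\cO(1)$. The fixed point $[1:0:0]$ lies in $Z$, so $0$ is a singular value. The invariant sections are spanned by the monomials $z_0^{N-2k}(z_1z_2)^k$, and hence
\[
\mu_N^G(1)=\frac N2+\frac34+\frac{(-1)^N}4 .
\]
The only stratum with $q_S>1$ is the point given by the orbit of $[0:1:1]$, where $q_S=2$. The oscillation appears at order $N^0$. If we take the product with $\CC\PP^r$, on which the circle acts trivially, this stratum has dimension $r$ and the oscillation appears at order $N^r$. Thus periodic coefficients cannot be avoided, and the bound in Theorem \ref{thm:main}(b) is sharp.

\subsection{Singular polygon spaces}

Let $SU(2)$ act diagonally on $(\CC\PP^1)^l$, with $\LL=\cO(r_1,\dots,r_l)$. The quotient is the space of polygons in $\RR^3$ with side lengths $r_i$, considered in \cite[\S 11]{BGW}. Suppose that $\sum\pm r_i=0$ for some choice of signs. Then some polygons lie on a line, and $0$ is a singular value.

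The stabilizer of such a polygon is a circle, so it acts trivially on the fibre of $\LL$. Every other polygon has stabilizer $\{\pm1\}$, and $-1$ acts on the fibre by $(-1)^{\sum r_i}=1$. All the $q_S$ therefore equal $1$. By Theorem \ref{thm:main}, the density of states of these singular polygon spaces has a complete expansion in integer powers of $N$ with constant coefficients.

\end{document}
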